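\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Universal Scaling of Distributed Queues\\ for Arbitrary Job Size Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study load balancing among $N$ servers with local queues when nothing is known about job sizes except their mean. Jobs arrive as a Poisson process, are dispatched at once, never migrate, and may be preempted at their server. For load $1-N^{-\alpha}$ with $1/2\le\alpha<1$, we construct one policy under which, for \emph{every} size distribution with mean one, (i) the mean response time is at most $1+O(\log N/N^{1-\alpha})$; (ii) on average $O(N^\alpha\log N)$ jobs are queued; and (iii) on average $O(N^{-r})$ servers hold more than a constant number of jobs, for any fixed $r$. No job is lost. The constants do not depend on the distribution, whose variance may be infinite. Liu and Ying obtained this scaling for exponential sizes and finite buffers. More generally, we show that distributed queues can asymptotically match the mean response time of the M/M/$N$ queue, uniformly over all size distributions, for every $\alpha\ge1/2$ except possibly $\alpha=1$, where the gap is at most a factor $O(\log N)$. Preemption is necessary: for each $\alpha\in(1/2,1)$ there is a Pareto-type distribution under which every non-preemptive size-blind policy has diverging mean waiting time, even with a central queue.
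\end{abstract}

\section{Introduction}

In a large data center, a job is sent to a server when it arrives and stays there. The dispatcher seldom knows how long the job will run, and measured running times are often heavy-tailed. A basic question is how much delay this architecture must add to that of an ideal shared queue when the system is nearly full.

For exponential job sizes the answer is well understood. At load $1-N^{-\alpha}$ with $1/2\le\alpha<1$, Liu and Ying \cite{LY} showed that join-the-shortest-queue (JSQ) and related policies have mean waiting time $O(\log N/N^{1-\alpha})$, close to that of the M/M/$N$ queue. Their drift argument relies on the memoryless property. This paper asks whether the same scaling can be guaranteed with no assumption on the size distribution beyond its mean. Our results are as follows.

\begin{itemize}
\item[(i)] For $1/2\le\alpha<1$, a single policy achieves mean response time at most $1+O(\log N/N^{1-\alpha})$, uniformly over all size distributions with mean one (Theorem~\ref{thm:main} and Corollary~\ref{cor:scaling}). Only the logarithm can be improved, as exponential sizes show.

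\item[(ii)] At every load of at least $1-N^{-1/2}$, the mean response time can be kept within a factor $O(\log N)$ of that of the M/M/$N$ queue, again uniformly over distributions. The factor is $1+o(1)$ whenever the number of spare servers is much larger than $\log^2N$ or much smaller than $1/\log^2N$ (Theorem~\ref{thm:heavy} and Corollary~\ref{cor:ratio}).

\item[(iii)] Non-preemptive policies, including JSQ with first-in-first-out (FIFO) servers, cannot achieve (i) for any $\alpha>1/2$. If sizes have tail index $\nu\in(1,2)$, their mean waiting time diverges once $\alpha>1/(3-\nu)$ (Theorem~\ref{thm:lower}).
\end{itemize}

These results concern what is achievable. The policies are designed for the purpose: they know the load, use the state of all servers, and have large constants. We do not claim the bounds for JSQ under any local discipline.

\subsection{Related Work}

For exponential sizes, JSQ has been analyzed in the Halfin--Whitt regime \cite{HW}, $\alpha=1/2$, by Eschenfeldt and Gamarnik \cite{EG} and Braverman \cite{Br}. The range $1/2<\alpha<1$ was treated by Liu and Ying \cite{LY} and by Zhao, Banerjee and Mukherjee \cite{ZBM}, and $\alpha=1$ by Gupta and Walton \cite{GW}. You \cite{You} recently obtained stationary limits in all three regimes for a class of idle-first policies.

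For other size distributions, the zero-waiting results known to us need lighter loads. Foss and Stolyar \cite{FS} treat general sizes at fixed loads below $1/2$. Liu, Gong and Ying \cite{LGY} treat Coxian sizes for $\alpha<1/2$. Gupta, Harchol-Balter, Sigman and Whitt \cite{GHSW} observed numerically that JSQ with processor sharing is nearly insensitive to the distribution. Grosof, Scully and Harchol-Balter \cite{GSH} obtain heavy-traffic optimality for fixed $N$ using known sizes. Goldberg and Li \cite{GL} study the central FIFO queue with infinite-variance sizes at $\alpha=1/2$.

The closest work is on \emph{insensitive} load balancing, introduced by Bonald, Jonckheere and Prouti\`ere \cite{BJP} and based on reversibility \cite{Ke,Za}. Jonckheere and Prabhu \cite{JP} analyzed its many-server limit with buffers of a fixed size $b$. That policy loses jobs, and near full load it keeps about $b$ jobs at each server, so waiting does not vanish for $b\ge2$. Without losses, Jonckheere \cite{Jo} showed that the best insensitive routing is static. Our policies are built from insensitive pieces but are not exactly insensitive, which is how they avoid these limits. Theorem~\ref{thm:heavy} uses the policy of \cite{BJP} as its main component. Theorem~\ref{thm:main} needs a new construction, which borrows ordered hunting from classical loss systems.

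\section{Model and Main Results}

There are $N\ge4$ servers of speed one with unlimited buffers. Jobs arrive as a Poisson process of rate $\lambda N$. Their sizes are i.i.d.\ with a law $G$ on $(0,\infty)$ of mean one and tail $\bar G$. We write
\[
\eps=1-\lambda,\qquad \Delta=N\eps ,
\]
so $\Delta$ is the number of spare servers. Throughout, $0<\eps\le N^{-1/2}$. Equivalently, $0<\Delta\le\sqrt N$.

A \emph{policy} assigns each job irrevocably to a server on arrival, and divides each server's capacity among its jobs, with preempt-resume service. It may be randomized and may depend on $N$, $\lambda$ and the observed history. It knows neither $G$ nor the size of any unfinished job. The system starts empty. Let $X_i(t)$ be the number of jobs at server $i$. In accordance with Little's law, the mean response time is
\[
\bar T=\limsup_{t\to\infty}\frac1{\lambda Nt}\int_0^tE\Big[\sum_iX_i(s)\Big]ds .
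\]
Other long-run means are defined by the same kind of time average. Unless stated otherwise, $C$ is an absolute constant whose value may change from line to line.

\begin{theorem}\label{thm:main}
For each $r\ge1$ there is a constant $C_r>1$ with the following property. If $C_r\log^2N\le\Delta\le\sqrt N$, then there is a policy such that, for every $G$,
\[
\bar T\le 1+C_r\,\frac{L_*\log N}{\Delta},\qquad\text{where}\quad L_*=\frac{2\log N}{\log(\Delta/\log^2N)} .
\]
Under this policy, the long-run mean of $\sum_i(X_i-1)^+$ is at most $C_rL_*N\log N/\Delta$. The long-run mean number of servers with more than $L_*+1$ jobs is at most $N^{-r}$.
\end{theorem}

At the loads considered in \cite{LY}, this gives the following scaling.

\begin{corollary}\label{cor:scaling}
Let $\lambda=1-N^{-\alpha}$ with $1/2\le\alpha<1$, and fix $r\ge1$. For all large $N$ there is a policy such that, for every $G$:
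\begin{itemize}
\item the mean response time is at most $1+O(\log N/N^{1-\alpha})$;
\item the mean number of jobs in excess of one per server is $O(N^\alpha\log N)$;
\item the mean number of servers with more than $1+3/(1-\alpha)$ jobs is at most $N^{-r}$.
\end{itemize}
The implied constants, and how large $N$ must be, depend only on $\alpha$ and $r$.
\end{corollary}

The next theorem covers heavier loads, including classical heavy traffic with $N$ fixed.

\begin{theorem}\label{thm:heavy}
For all $N\ge4$ and $0<\eps\le N^{-1/2}$ there is a policy such that, for every $G$,
\[
\bar T\le\frac1\Delta+C\log(1/\eps)\Big(1+\frac1{\sqrt\Delta}\Big).
\]
\end{theorem}

Let $T^*$ be the mean response time of the M/M/$N$ queue at the same load. With exponential sizes, any policy completes jobs at rate at most $\min(\sum_iX_i,N)$, so $\bar T\ge T^*$. Also $T^*-1$ is of order $1/\Delta$ when $\Delta\le\sqrt N$ \cite{HW}. Hence only the logarithm in the first bound of Corollary~\ref{cor:scaling} can be improved. Define the price of distributed queues with unknown sizes by
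\[
\mathcal P=\frac1{T^*}\ \inf_{\text{policies}}\ \sup_G\ \bar T\ \ge\ 1 .
\]

\begin{corollary}\label{cor:ratio}
We always have $\mathcal P\le C\log N$. Moreover, $\mathcal P\to1$ if $\Delta/\log^2N\to\infty$ or $\Delta\log^2N\to0$. In particular, $\mathcal P\to1$ when $\lambda=1-N^{-\alpha}$ for any $\alpha\ge1/2$ with $\alpha\ne1$.
\end{corollary}

Finally, call a rule \emph{non-preemptive and size-blind} if a started job holds a server at full speed until it ends, and no decision depends on the size of a job that has not started. Such a rule may know $G$ and may use a central queue. Its mean waiting time $\bar W$ is the long-run mean number of unstarted jobs divided by $\lambda N$.

\begin{theorem}\label{thm:lower}
Let $1<\nu<2$ and $1/2<\alpha<1$. Suppose $x^\nu\bar G(x)$ is bounded away from $0$ and $\infty$ for large $x$. There is $c>0$ such that, at load $1-N^{-\alpha}$ and for all large $N$, every non-preemptive size-blind rule satisfies
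\[
\bar W\ge c\,N^{\frac{2\alpha-1}{\nu-1}-\alpha}.
\]
\end{theorem}

The exponent exceeds $\alpha-1$, the exponent for exponential sizes. It is positive when $\nu<3-1/\alpha$, and such a $\nu$ exists for every $\alpha>1/2$.

\section{Insensitive Cores and Backup Queues}\label{sec:core}

Our policies follow an artificial system, the \emph{core}, which chooses its own state-dependent arrival rate. This freedom lets us control its stationary law for every $G$, through the following lemma.

\begin{lemma}\label{lem:ins}
Consider finitely many job classes $j$, and let $x=(x_j)$ count the jobs present. In state $x$, class-$j$ jobs arrive at rate $\beta_j(x)$, where $\sum_j\beta_j$ is bounded. Their sizes are independent, with a law $G_j$ on $(0,\infty)$ of mean one. Each class-$j$ job is served at speed $v_j(x)\in[0,1]$. Suppose a probability distribution $\Pi$ satisfies
\begin{equation}\label{eq:bal}
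\Pi(x)\beta_j(x)=\Pi(x+e_j)\,(x_j+1)\,v_j(x+e_j)\qquad\text{for all }x,j .
\end{equation}
Then the following law is invariant: $x$ has law $\Pi$ and, given $x$, the residual sizes are independent, with density $\bar G_j$ in class $j$.
\end{lemma}

This result is classical \cite{Ke,Za}. Since we need zero speeds, Appendix~\ref{app:ins} gives a proof, based on the renewal argument of Zachary \cite{Za}. Simultaneous completions are always processed one at a time, and a job leaves only while its speed is positive.

Formally, a core is a Markov process $Z$. It admits jobs at a total rate $\Lambda(Z)\le2N$, gives each a fresh size from $G$, places it at a server, and serves it at prescribed speeds. It holds $n(Z)$ jobs and requests from each server a total speed of at most $\kappa(Z)$, where $\kappa\ge1$. None of these rules may depend on residual sizes. We require that $Z$ start with no jobs and be regenerative with a finite mean cycle. In expectations, $Z$ has its long-run law.

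A core becomes a policy as follows. Fix $0<\theta\le\eps/2$ and a set $\Omega$ of states, defined without reference to residual sizes, such that
\begin{equation}\label{eq:good}
\kappa=1\quad\text{and}\quad(1-\theta)\Lambda\ge\lambda N\qquad\text{on }\Omega .
\end{equation}
Run the core at clock speed
\[
a=\lambda N/\Lambda\ \text{ on }\Omega,\qquad a=\theta/\kappa\ \text{ off }\Omega ,
\]
that is, multiply all its rates and speeds by $a$. In both cases $a\Lambda\le\lambda N$. An arriving job enters the core with probability $a\Lambda/(\lambda N)$ and is placed by the core's rule. Otherwise it joins the \emph{backup queue} of a uniformly chosen server, which can happen only off $\Omega$.

Each server serves its backup queue in preemptive last-in-first-out order, at speed $\theta$ on $\Omega$ and $1-\theta$ off $\Omega$. The core uses at most the remaining capacity, so the schedule is feasible.

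\begin{lemma}\label{lem:backup}
Let $\mathcal E=\dfrac{2}{\eps\theta^2}\,E[\kappa\,(n+N);\,Z\notin\Omega]$, and suppose it is finite. Under this policy,
\[
\lambda N\,\bar T\le\frac{E[n\Lambda;\,Z\in\Omega]}{E[\Lambda;\,Z\in\Omega]}+\mathcal E .
\]
The long-run mean of the number of backup jobs plus $n\,\mathbb I_{Z\notin\Omega}$ is at most $\mathcal E$.
\end{lemma}

The proof is in Appendix~\ref{app:backup}. The schedule sometimes leaves capacity unused at a server that holds a job. That capacity may be spent on any job present without harming our bounds. A job that finishes early reveals its size, so the dispatcher can continue to simulate the original schedule.

It remains to find a core with about $N$ jobs whose admission rate is almost always within $\Delta/2$ of $N$. Here is the idea. Consider a layer of jobs that all run at full speed, and that admits new jobs at rate $R-\delta$ when $R$ are running, with $\delta$ of order $\Delta$. This layer is insensitive, but its population wanders over a range of order $R/\delta$. For $R\approx N$ we must therefore leave a gap of order $N\log N/\Delta$ unused servers, far more than $\Delta$.

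A second layer can fill the gap, its jobs being suspended whenever the first layer needs their servers. It has fewer running jobs, so it leaves a much smaller gap. After about $1/(1-\alpha)$ layers the gap is below $\Delta$.

If gaps could open at any server, every layer would need a job at almost every server, and waiting would not vanish. However, the first layer does not care which servers it uses. By filling a fixed set of servers first, we confine its gaps to a small reserve, and the other layers live only there. The resulting process is not reversible. The key point, Lemma~\ref{lem:law} below, is that the lower layers keep the same law whatever the first layer does.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The layered core}

Set
\[
h=(2r+15)\log N,\quad \delta=\frac{\Delta}{10},\quad w=\Big\lceil\frac{2Nh}{\delta}\Big\rceil,\quad M=6w,\quad N_0=N-M,
\]
\[
g=\Big\lfloor\frac{\delta}{6h\log N}\Big\rfloor,\quad w_\ell=\lfloor\delta/2\rfloor\,g^{\ell-1},\quad L=\max\{\ell:w_\ell\le w\},\quad \eta_\ell=\frac h{w_\ell}.
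\]
Taking $C_r$ large also forces $N$ to be large. We then have $M\le N/2$, $w\ge2\delta+1$, $\eta_\ell<1$, and $\max\{3,(\Delta/\log^2N)^{1/2}\}\le g\le w_1$. Since $g^L\le w_L\le N$,
\begin{equation}\label{eq:L}
1\le L\le\min\{L_*,\log N\}.
\end{equation}
We call $N_0$ of the servers \emph{primary} and the other $M$ \emph{reserve}. The core holds fast jobs and ballast.

\paragraph{Fast jobs.} These always run at speed one. When $F$ are present, new ones are admitted at rate
\[
\beta(F)=\min\big\{N,\ \max\{N_0+w,\ F+1-\delta\}\big\}.
\]
We split this into a \emph{base} stream of constant rate $N_0+w$ and an \emph{extra} stream of rate $\beta(F)-N_0-w\ge0$. A base job takes an idle primary server if there is one. Every other fast job is placed as follows.
\begin{itemize}
\item If fewer than $3w$ reserve servers are covered, the job \emph{covers} one. This server is chosen uniformly among the uncovered reserve servers with a full ballast stack. Its ballast is suspended until the covering job leaves.
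\item Otherwise the job is \emph{displaced}. It is put at server 1 and ignored by all placement rules.
\end{itemize}
Let $I$ be the number of idle primary servers, $K\le3w$ the number of covering jobs, and $D$ the number of displaced jobs. Then
\begin{equation}\label{eq:F}
F=N_0-I+K+D .
\end{equation}

\paragraph{Ballast.} Each reserve server has a stack of at most $L$ ballast items, and a stack of height $L$ is \emph{full}. For $1\le\ell\le L$, let $u_\ell$ be the number of reserve servers of height less than $\ell$. The rules below maintain
\begin{equation}\label{eq:walls}
w_\ell\le u_\ell\le2w_\ell .
\end{equation}
Let $R_\ell$ be the number of uncovered reserve servers of height exactly $\ell$. Thus $R_0=u_1$, $R_\ell=u_{\ell+1}-u_\ell$ for $1\le\ell<L$, and $R_L=M-K-u_L$. By \eqref{eq:walls} and $g\ge3$, all these numbers are positive, so every placement we prescribe is possible. For each $1\le\ell\le L$:
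\begin{itemize}
\item If $u_\ell>w_\ell$, level-$\ell$ items arrive at rate $(1-\eta_\ell)(R_\ell+1)$. Each goes on top of a uniformly chosen stack of height $\ell-1$.
\item If $u_\ell<2w_\ell$, the top item of each uncovered stack of height $\ell$ runs at speed one. If $u_\ell=2w_\ell$, these items are paused.
\end{itemize}
Items below the top are never served.

Independently, each new item is a \emph{placeholder} with probability $p=\delta/N$ and an admitted job otherwise. A placeholder is generated by the dispatcher and has an exponential size of mean one. Placeholders serve only to give the core a regeneration point. They are not counted in $n$ or $\Lambda$.

We identify states that differ by a relabeling of primary servers or of reserve servers. We do not record the residual sizes of placeholders, which are memoryless. The core starts in the state $z_0$ with no fast jobs, only placeholders as ballast, and $u_\ell=2w_\ell$ for all $\ell$. We may take $\kappa=1+D$. Also $\Lambda\le N+M+L\le2N$.

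\subsection{Stationary law}

\begin{lemma}\label{lem:law}
For every $G$, the layered core is regenerative with a finite mean cycle. Its long-run law has the following marginals:
\begin{align}
\Pr(F=k+1)&=\frac{\beta(k)}{k+1}\Pr(F=k), &&k\ge0,\label{eq:lawF}\\
\Pr(I=k+1)&=\frac{N_0-k}{N_0+w}\Pr(I=k), &&0\le k\le N_0,\label{eq:lawI}\\
\Pr(u_\ell=u)&=\pi_\ell(u)\propto(1-\eta_\ell)^{-u}, &&w_\ell\le u\le2w_\ell .\label{eq:lawu}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:law}. We make no claim about the joint law of $F$ and $I$. Union bounds will suffice.

\subsection{Admission rate and exceptional states}

Take $\theta=\eps/2$ and
\[
\Omega=\{D=0,\ I<\delta,\ u_\ell>w_\ell\text{ for all }\ell\}.
\]

\begin{lemma}\label{lem:rate}
Condition \eqref{eq:good} holds, and $n\le N+LM$ on $\Omega$.
\end{lemma}

\begin{proof}
On $\Omega$ we have $\kappa=1$ and $F\le N_0+3w<N$. This gives the bound on $n$, and also $\beta(F)\ge F-\delta$.

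For $\ell<L$ we have $R_\ell\le2w_{\ell+1}=2gw_\ell$, and $R_L\le6w\le6gw_L$. Hence $\sum_\ell\eta_\ell R_\ell\le6ghL\le\delta$ by \eqref{eq:L}. Moreover $\sum_{\ell=1}^LR_\ell=M-K-u_1\le N$. Therefore, using \eqref{eq:F},
\begin{align*}
\Lambda&=\beta(F)+(1-p)\sum_{\ell=1}^L(1-\eta_\ell)(R_\ell+1)\\
&\ge(F-\delta)+(M-K-u_1)-2\delta\\
&=N-I-u_1-3\delta .
\end{align*}
Since $I<\delta$ and $u_1\le2w_1\le\delta$, we get $\Lambda\ge N-5\delta=(1-\eps/2)N$. Finally, $(1-\eps/2)^2\ge\lambda$.
\end{proof}

\begin{lemma}\label{lem:rare}
For every $G$, $\Pr(Z\notin\Omega)\le4Ne^{-h}$.
\end{lemma}

\begin{proof}
By \eqref{eq:lawu}, $\Pr(u_\ell=w_\ell)\le(1-\eta_\ell)^{w_\ell}\le e^{-h}$. The ratio in \eqref{eq:lawI} is at most $1-w/N$, so $\Pr(I\ge\delta)\le e^{-w\delta/N}\le e^{-h}$.

Let $m=\lceil N_0+w+\delta\rceil$. For $k\ge m$ we have $\beta(k)=\min\{N,k+1-\delta\}$, so the ratio in \eqref{eq:lawF} is at most $1-\delta/(2N)$. Hence $\Pr(F\ge m+w)\le e^{-w\delta/(2N)}\le e^{-h}$.

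If $K=3w$ and $I<\delta$, then \eqref{eq:F} gives $F\ge N_0+3w-\delta\ge m+w$. Thus $\Pr(K=3w)\le2e^{-h}$.

Displaced jobs arrive at rate at most $N\,\mathbb I_{K=3w}$. Each stays for its own size, which has mean one and is independent of the past. By Little's law,
\[
\Pr(D>0)\le E[D]\le N\Pr(K=3w)\le2Ne^{-h}.
\]
Adding the bounds gives $\Pr(Z\notin\Omega)\le(2N+1+L)e^{-h}\le4Ne^{-h}$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:main}}

Since $\beta\le N$, the variable $F$ is stochastically dominated by a Poisson variable of mean $N$. We have $\kappa\le1+F$ and $n+N\le F+2N^2$, so $E[\kappa^2(n+N)^2]\le CN^6$. Also $\eps\ge1/N$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:rare},
\[
\mathcal E\le8N^3\,(CN^6)^{1/2}\,(4Ne^{-h})^{1/2}\le CN^{-r-1}\le N^{-r}.
\]
Lemmas~\ref{lem:backup} and~\ref{lem:rate} now give $\lambda N\bar T\le N+LM+1$. Since $\lambda\ge1/2$,
\[
\bar T\le1+2\eps+\frac{2(LM+1)}N .
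\]
Here $\eps\le1/\Delta$, $L\le L_*$ and $M\le130Nh/\Delta$. This proves the bound on $\bar T$.

Apart from backup and displaced jobs, a primary server holds at most one job and a reserve server at most $L+1$. Displaced jobs exist only off $\Omega$. By Lemma~\ref{lem:backup}, the long-run mean number of backup and displaced jobs is therefore at most $N^{-r}$. This bounds the mean number of servers with more than $L+1$ jobs. It also bounds the mean of $\sum_i(X_i-1)^+$ by $LM+1$. \qed

\section{Proof of Theorem~\ref{thm:heavy}}

Here the core is the loss system of \cite{BJP}. Set
\[
k_0=\Big\lceil\frac{40\log(1/\eps)}\eps\Big\rceil,\quad m=\frac{k_0}N,\quad s=\log\frac{2N}\eps,\quad b=\big\lceil m+\sqrt{2ms}+s\big\rceil .
\]
Each server holds at most $b$ core jobs and serves them by processor sharing. Let $y_i$ be the number of free places at server $i$, and let $k=\sum_iy_i=Nb-n$. If $k>0$, jobs are admitted at rate $N/(1+\eps)$ and go to server $i$ with probability $y_i/k$. If $k=0$, none are admitted. Condition \eqref{eq:good} holds with $\kappa=1$, $\theta=\eps^2$ and $\Omega=\{k>0\}$.

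The balance equations \eqref{eq:bal} are satisfied by
\[
\Pi(y)\propto(1+\eps)^k\,\frac{k!}{N^k\prod_iy_i!},\qquad 0\le y_i\le b .
\]
The empty state is accessible from every state. By Lemma~\ref{lem:ins}, and Lemma~\ref{lem:regen} in Appendix~\ref{app:law}, the core is regenerative with long-run occupancy law $\Pi$. Thus
\[
\Pr(k=j)\propto(1+\eps)^jq_j,
\]
where $q_j$ is the probability that no bin receives more than $b$ balls when $j$ balls are thrown uniformly into $N$ bins. This probability is nonincreasing in $j$. Bernstein's inequality and a union bound give $q_{k_0}\ge1-Ne^{-s}=1-\eps/2$. Consequently,
\[
\Pr(k=0)\le2(1+\eps)^{-k_0}\le2\eps^{20}
\]
and
\[
E[(k_0-k)^+]\le\frac{\sum_{j=0}^{k_0}j(1+\eps)^{-j}}{q_{k_0}\sum_{j=0}^{k_0}(1+\eps)^{-j}}\le\frac1{\eps\,q_{k_0}}\le\frac1\eps+1 .
\]

Since $N\le\eps^{-2}$, we have $s\le4\log(1/\eps)$ and $Nb\le C\eps^{-3}$. Hence $\mathcal E\le C\eps^{-5}\eps^{-3}\eps^{20}\le C$.

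The rate $\Lambda$ is constant on $\Omega$, and $n$ is maximal off $\Omega$. So the first term in Lemma~\ref{lem:backup} is at most $E[n]$, and
\[
\lambda N\bar T\le Nb-k_0+E[(k_0-k)^+]+C\le N\big(\sqrt{2ms}+s+1\big)+\frac1\eps+C .
\]
Divide by $\lambda N$. Then use $m\le C\log(1/\eps)/\Delta$ and $1/(\lambda N\eps)=1/\Delta+1/(\lambda N)$. \qed

\section{Proofs of Corollaries~\ref{cor:scaling} and~\ref{cor:ratio}}

If $\Delta=N^{1-\alpha}$ with $1/2\le\alpha<1$, then for large $N$ Theorem~\ref{thm:main} applies and $L_*\le3/(1-\alpha)$. This gives Corollary~\ref{cor:scaling}.

For Corollary~\ref{cor:ratio}, note that $T^*\ge\max\{1,1/\Delta\}$, the second bound coming from a single server of speed $N$. Also $\log(1/\eps)=\log N+\log(1/\Delta)$.

If $\Delta\ge1$, Theorem~\ref{thm:heavy} gives $\bar T\le C\log N$. If $\Delta<1$, it gives
\[
\Delta\bar T\le1+C\sqrt\Delta\,\big(\log N+\log(1/\Delta)\big).
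\]
This is at most $C\log N$, and it tends to one when $\Delta\log^2N\to0$. If $\Delta/\log^2N\to\infty$, Theorem~\ref{thm:main} with $r=1$ gives $\bar T\le1+C\log^2N/\Delta\to1$. \qed

\section{Proof of Theorem~\ref{thm:lower}}

The work done in a time window cannot exceed capacity. Since the rule does not see sizes in advance, only a queue can absorb their fluctuations. We apply this to windows of length
\[
t=c_0\,(N/\Delta^2)^{1/(\nu-1)},
\]
where $c_0\in(0,1]$ is chosen below. Note that $t\to\infty$. In this section $c$ and $C$ may depend on $G$, but not on $c_0$, $N$ or the rule.

Let $A(y)$ be the number of arrivals by time $y$, and let $Q(y)$ be the number of unstarted jobs. Let $q=\lambda N\bar W$ be the long-run mean of $Q$. It suffices to show $q\ge\Delta t$ for large $N$. We may assume $q\le Nt/100$, since otherwise this is immediate.

Number the jobs in starting order, with start times $\tau_j$ and sizes $S_j$. Let $\mathcal F_j$ be generated by all arrival times, the rule's randomness, and $S_1,\dots,S_j$. Then $\tau_{j+1}$ is $\mathcal F_j$-measurable, and $S_{j+1}$ has law $G$ and is independent of $\mathcal F_j$.

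For $u>0$, let $f_u(\tau,S)$ be the length of $[\tau,\tau+S]\cap[u,u+t]$. Put $\varphi_u(\tau)=E f_u(\tau,S)$ with $S\sim G$. This function is continuous, bounded by one, unimodal, and zero beyond $u+t$. Its integral over $\mathbb R$ is $t$. The sum
\[
\mathcal M_u=\sum_j\big(f_u(\tau_j,S_j)-\varphi_u(\tau_j)\big)
\]
is the final value of a centered martingale, and has at most $A(u+t)$ nonzero terms.

\paragraph{Upper bound.} The capacity constraint is $\sum_jf_u(\tau_j,S_j)\le Nt$. The number of jobs started by time $y$ is $A(y)-Q(y)$, so integration by parts gives
\[
\sum_j\varphi_u(\tau_j)=\int\varphi_u\,dA+\int Q\,d\varphi_u .
\]
The first integral has variance at most $Nt$, and its mean tends to $\lambda Nt$ as $u\to\infty$. Hence, as $u\to\infty$,
\begin{equation}\label{eq:up}
E[\mathcal M_u^+]\le\Delta t+\sqrt{Nt}+\int E[Q(y)]\,|d\varphi_u(y)|+o(1).
\end{equation}
The functions $\varphi_u$ are translates of one function of total variation at most two. So the long-run average over $u$ of the last integral is at most $2q$.

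\paragraph{Lower bound.} Put $k=\lfloor\lambda Nt/4\rfloor$ and $\sigma^2=t^{2-\nu}$. Let $Y_u$ be the sum of the terms of $\mathcal M_u$ for the first $k$ jobs started after time $u$. Let $p_u$ be the probability that all of them start by time $u+t/2$.

Each of these terms is bounded by $t$ and has conditional variance at most $E[\min(S,t)^2]\le C\sigma^2$. If the job starts by $u+t/2$, this variance is at least $E[\min(S,t/2)^2]-1\ge c\sigma^2$. Therefore $E[Y_u^2]\ge ck\sigma^2p_u$. The Burkholder--Rosenthal inequality gives
\[
E[Y_u^4]\le C(k^2\sigma^4+kt^2\sigma^2)\le Ck^2\sigma^4,
\]
because $Nt^{1-\nu}\ge\Delta^2\ge1$.

The variable $Y_u$ is an increment of the martingale between two stopping times, so $E|Y_u|\le2E|\mathcal M_u|=4E[\mathcal M_u^+]$. By H\"older's inequality,
\begin{equation}\label{eq:low}
E[\mathcal M_u^+]\ge\frac{E[Y_u^2]^{3/2}}{4E[Y_u^4]^{1/2}}\ge c\sqrt{Nt^{3-\nu}}\;p_u^{3/2}.
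\end{equation}
The number of starts in $(u,u+t/2]$ is at least $A(u+t/2)-A(u)-Q(u+t/2)$. By Chebyshev's and Markov's inequalities,
\[
1-p_u\le\frac C{Nt}+\frac{8E[Q(u+t/2)]}{\lambda Nt}.
\]
Since $q\le Nt/100$, the long-run average of $p_u$ is at least $1/2$ for large $N$.

Now average \eqref{eq:up} and \eqref{eq:low} over $u$, and apply Jensen's inequality:
\[
c\,c_0^{-(\nu-1)/2}\,\Delta t=c\sqrt{Nt^{3-\nu}}\le\Delta t+\sqrt{Nt}+2q .
\]
Choose $c_0$ so that the left side is at least $4\Delta t$. Since $\nu<2$, we have $\sqrt{Nt}=o(\Delta t)$. Thus $q\ge\Delta t$ for large $N$, and $\bar W\ge\eps t=c_0N^{\frac{2\alpha-1}{\nu-1}-\alpha}$. \qed

\section{Conclusion}

Distributed queues can attain the heavy-traffic scaling of the exponential model for every job size distribution with a finite mean, without size information or migration. Beyond the Halfin--Whitt regime, this requires preemption. We have not determined whether $\mathcal P$ is bounded when $\Delta$ lies between $1/\log^2N$ and $\log^2N$, or whether the logarithm in Corollary~\ref{cor:scaling} can be removed. It also remains open whether a simple rule, such as JSQ with processor sharing, has the same guarantees.

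\appendix

\section{Proof of Lemma~\ref{lem:ins}}\label{app:ins}

Let $Z$ be the process of counts and residual sizes, and let $\mu$ be the proposed law. Fix $\gamma>0$ and a bounded continuous function $f$. Put
\[
U(z)=E_z\int_0^\infty e^{-\gamma t}f(Z(t))\,dt .
\]
Let $H_j(z)$ be the expected change in $U$ when a fresh class-$j$ job is added to $z$. Conditioning on the first jump shows two things. First, as the residual sizes decrease at their speeds, $U$ is absolutely continuous with derivative $-\Phi$, where
\[
\Phi=f-\gamma U+\sum_j\beta_jH_j .
\]
Second, when exactly one residual size approaches zero, $U$ tends to its value at the state with that job removed.

Write $E^x$ for expectation with counts $x$ and independent residual sizes of densities $\bar G_j$. Now hold $x$ fixed, and replace each job that completes by a fresh job of the same class. The residual sizes then evolve as independent stationary renewal processes. In particular, the mean change of $U$ over a unit of time is zero, and no two renewals coincide.

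A given class-$j$ job is renewed at rate $v_j(x)$. At those times the other jobs are distributed as under $E^{x-e_j}$. Hence
\[
E^x\Phi=\sum_jx_jv_j(x)\,E^{x-e_j}H_j .
\]
Multiply by $\Pi(x)$ and sum over $x$. The sums converge absolutely because the arrival rates are bounded. By \eqref{eq:bal} the terms involving $H_j$ cancel, leaving $\mu(f)=\gamma\mu(U)$.

This holds for every $\gamma>0$. By uniqueness of Laplace transforms and right-continuity, $E_\mu f(Z(t))=\mu(f)$ for all $t$. \qed

\section{Proof of Lemma~\ref{lem:backup}}\label{app:backup}

In real time the core is the process $Z$ run at speed $a\le1$. By the renewal--reward theorem, the long-run real-time mean of a function $f\ge0$ is $E[f/a]/E[1/a]$. Since $1/a=\Lambda/(\lambda N)$ on $\Omega$, the mean of $n\,\mathbb I_{Z\in\Omega}$ is at most $E[n\Lambda;Z\in\Omega]/E[\Lambda;Z\in\Omega]$. Since $E[1/a]\ge1$, the mean of $n\,\mathbb I_{Z\notin\Omega}$ is at most $E[\kappa n;Z\notin\Omega]/\theta$. Likewise, the fraction of time spent off $\Omega$ is at most $E[\kappa;Z\notin\Omega]/\theta$.

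Now tag a job entering a backup queue, and condition on the past. Its size has mean one. Arrivals to this queue have intensity at most $\lambda\,\mathbb I_{Z\notin\Omega}$. This is at most $\lambda/(1-\theta)\le1-\eps/2$ times the queue's current service speed.

Let $V_t$ be the service given by this queue during the first $t$ time units of the tagged job's stay, or during its whole stay if that is shorter. Under last-in-first-out order, this service goes only to the tagged job and to later arrivals. Their sizes are independent of the past, so
\[
E[V_t]\le1+(1-\eps/2)E[V_t].
\]
As $V_t\le t$, we conclude that $E[V_t]\le2/\eps$. The service speed is always at least $\theta$. Letting $t\to\infty$, the expected stay is at most $2/(\eps\theta)$.

Backup jobs arrive at long-run rate at most $N\,E[\kappa;Z\notin\Omega]/\theta$. Their long-run mean number is therefore at most $2N\,E[\kappa;Z\notin\Omega]/(\eps\theta^2)$. Adding the bounds proves the lemma. \qed

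\section{Proof of Lemma~\ref{lem:law}}\label{app:law}

We use a standard fact about Markov processes.

\begin{lemma}\label{lem:regen}
Suppose a strong Markov process has an invariant probability law $\mu$ and a state $z_0$ with $\mu(\{z_0\})>0$. Suppose $z_0$ has an exponential holding time and is reached with positive probability from every state. Then the process started at $z_0$ is regenerative with a finite mean cycle, and its long-run law is $\mu$.
\end{lemma}

\begin{proof}
Start from $\mu$. By Poincar\'e recurrence, the process returns at arbitrarily large times to a set on which the probability of reaching $z_0$ is bounded below. By L\'evy's zero--one law, it visits $z_0$ at arbitrarily large times. So it has i.i.d.\ cycles, and its time averages converge to constants. By the ergodic theorem these constants are the means under $\mu$. The fraction of time at $z_0$ is positive, so the mean cycle is finite.
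\end{proof}

\paragraph{Step 1: the fast layer.} Consider the fast jobs, with their residual sizes and their labels (primary, covering or displaced). This process is autonomous, because a stack to cover is always available. The ballast affects only which server is covered.

The process is dominated by an M/G/$\infty$ queue of arrival rate $N$. It therefore regenerates at the empty state with a finite mean cycle, and has an invariant law $\mu_{\rm fast}$ that charges this state.

Forgetting the labels gives a one-class system as in Lemma~\ref{lem:ins}, with arrival rate $\beta$ and unit speeds. Keeping only the primary jobs gives an Erlang loss system with $N_0$ servers and arrival rate $N_0+w$. Both are Markov processes that empty from every state, so each has a unique invariant law. Lemma~\ref{lem:ins} then yields \eqref{eq:lawF} and \eqref{eq:lawI}.

\paragraph{Step 2: ballast with a fixed covered set.} Define a law $\mu_K$ for the ballast as follows. The variables $u_\ell$ are independent, with laws $\pi_\ell$. Together with $K$ they determine the numbers $R_\ell$ of uncovered stacks of each height. There are also $K$ full stacks, indexed by the covering jobs. Given these counts, all items are independent. Each is a placeholder with probability $p$, and otherwise a job whose residual size has density $\bar G$.

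We claim that $\mu_K$ is invariant while the covered set is fixed. The covered stacks do not change, so consider the $M-K$ uncovered servers and label them. Give a vector of heights satisfying \eqref{eq:walls} the probability
\[
\Pi=\prod_{\ell=1}^L\pi_\ell(u_\ell)\cdot\frac{R_0!\,R_1!\cdots R_L!}{(M-K)!}.
\]
Adding an item to a given server of height $\ell-1$ lowers $u_\ell$ and $R_{\ell-1}$ by one and raises $R_\ell$ by one. When $u_\ell>w_\ell$, it therefore multiplies $\Pi$ by
\[
(1-\eta_\ell)\,\frac{R_\ell+1}{R_{\ell-1}} .
\]
This is exactly the arrival rate at that server. After the addition $u_\ell<2w_\ell$, so the new item has speed one. Conversely, every item of positive speed can arise by such an addition.

Take as classes the triples (server, level, type), and multiply $\Pi$ by $p$ for each placeholder and by $1-p$ for each job. Then \eqref{eq:bal} holds. Lemma~\ref{lem:ins} proves the claim once we forget the server labels.

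\paragraph{Step 3: changes of the covered set.} The law of $(u_\ell)$ under $\mu_K$ does not depend on $K$. Covering and uncovering leave $(u_\ell)$ unchanged. Given $(u_\ell)$, all full stacks are i.i.d., whether covered or not.

Thus covering a uniformly chosen uncovered full stack maps $\mu_K$ to $\mu_{K+1}$. Releasing the stack under any specified covering job maps $\mu_K$ to $\mu_{K-1}$.

Now start the fast layer from $\mu_{\rm fast}$ and, given its state, start the ballast from $\mu_{K(0)}$. Condition on the entire path of the fast layer. This does not affect the randomness driving the ballast, and the covered set changes only finitely often in bounded time. By Step 2 and the preceding paragraph, the conditional law of the ballast at time $t$ is $\mu_{K(t)}$. So the joint initial law $\mu$ is invariant for the core. It satisfies \eqref{eq:lawF}--\eqref{eq:lawu} and gives positive mass to $z_0$.

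\paragraph{Step 4: regeneration.} We show that $z_0$ is accessible from every state. With positive probability no job is admitted while the following finitely many steps take place.

First, all fast jobs finish. Next, choose a stack that contains a job, and let $\ell$ be its height. If $u_\ell=2w_\ell$, let a placeholder arrive at level $\ell$. It necessarily goes to another server. The top item of the chosen stack now has speed one. With positive probability, there is no arrival and no other placeholder leaves until either this item or some job leaves.

Each such step removes a job or lowers the chosen stack. Repeating it leaves only placeholders. These can then leave one at a time until $u_\ell=2w_\ell$ for all $\ell$, which is the state $z_0$. Lemma~\ref{lem:regen} completes the proof. \qed

\end{document}
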